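\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of Mohar's conjecture\\ for regular graphs of degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kempe change in a properly coloured graph interchanges two colours on one component of the subgraph that they induce. Mohar conjectured that any two $k$-colourings of a connected non-complete $k$-regular graph are joined by a sequence of such changes. Bonamy, Bousquet, Feghali and Johnson proved this for all $k\geq 4$.

We give a short, self-contained proof of their theorem. It colours greedily around one well-chosen vertex, and needs neither a reduction to highly connected graphs, nor Brooks' Theorem, nor any result on list colouring.
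\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{$k$-colouring} of a graph $G$ gives each vertex a colour from $\{1,\dots,k\}$ so that adjacent vertices receive different colours, and $C^k_G$ is the set of all these colourings. For distinct colours $a$ and $b$, the \emph{$(a,b)$-components} of a colouring are the components of the subgraph induced by the vertices that have one of these colours. A \emph{Kempe change} interchanges $a$ and $b$ on one $(a,b)$-component, and two $k$-colourings are \emph{Kempe equivalent} if some sequence of Kempe changes leads from one to the other. By a \emph{Kempe class} we mean a non-empty set, not necessarily maximal, of pairwise Kempe equivalent colourings.

Mohar~\cite{mohar} conjectured that $C^k_G$ is a Kempe class whenever $k\geq 3$ and $G$ is connected, $k$-regular and not complete. For $k=3$ the triangular prism is a counterexample~\cite{heuvel}, and Feghali, Johnson and Paulusma~\cite{FJP} proved that there is no other. The remaining values of $k$ were settled by Bonamy, Bousquet, Feghali and Johnson. Our purpose is to give a simpler proof of their result.

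\begin{theorem}[\cite{BBFJ}]\label{thm:main}
For every integer $k\geq 4$ and every connected $k$-regular graph $G$ other than $K_{k+1}$, the set $C^k_G$ is a Kempe class.
\end{theorem}

Let us recall how the theorem has been proved before. The argument in~\cite{BBFJ} deals in turn with graphs that are not 3-connected, 3-connected graphs of diameter at least~3, and 3-connected graphs of diameter~2. The second of these parts uses the characterization of degree-choosable graphs and a long analysis of block structures. Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL} adapted this argument to bound the number of Kempe changes needed. Cranston and Mahmoud~\cite{CM} found a second proof, which extends to list colourings. They treat 4-connected graphs directly. Most of their work concerns graphs of connectivity at most~3, in which they find an induced subgraph from a family that they analyse separately. Further list versions are due to Chakraborty, Feghali and Mahmoud~\cite{CFM} and to Wang~\cite{wang}; both papers quote the theorem of~\cite{CM} as a tool.

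We start, as in~\cite{FJP,BBFJ}, from the fact that every $k$-colouring gives the same colour to some pair of neighbours of a fixed vertex $v$. Identifying such a pair usually yields a $(k-1)$-degenerate graph, an idea that goes back to Lov\'asz's proof~\cite{lovasz} of Brooks' Theorem~\cite{brooks}. By a lemma of Las Vergnas and Meyniel~\cite{LVM}, each pair then determines one Kempe class. To pass from one pair to another we colour both pairs first and work greedily towards $v$, following the approach of~\cite{CM} to 4-connected graphs. This can fail if the two pairs together separate the graph.

The new step is to remove this difficulty by the choice of $v$. We take $v$ to be a vertex left undominated by a maximal connected non-dominating set. This extremal choice is a standard device in the study of separators and simplicial vertices (compare the moplexes of Berry and Bordat~\cite{BB}). It ensures that the neighbourhood of $v$ contains just one minimal vertex cut $S$. The greedy argument then works unless $S$ is itself a pair or the union of two pairs, and each of these cases takes a few lines.

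Section~\ref{sec:pre} contains four lemmas, all with proofs, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:final} we record a corollary and explain where the assumption $k\geq 4$ is needed.

\section{Preliminaries}\label{sec:pre}

From now on $k\geq 4$ is fixed, and \emph{colouring} means $k$-colouring. Two colourings $\alpha$ and $\beta$ of a graph are \emph{$(a,b)$-close} if $\{\alpha(u),\beta(u)\}=\{a,b\}$ for every vertex $u$ on which they differ. Colourings that differ by a Kempe change on $a$ and $b$ are $(a,b)$-close. Conversely, $(a,b)$-close colourings are Kempe equivalent: they have the same $(a,b)$-components, and on each of these they either agree or differ by interchanging $a$ and $b$.

The first lemma is a symmetric form of the inductive step in~\cite{LVM}; a list version of this step is used in~\cite{CM}.

\begin{lem}\label{lem:extend}
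Let $u$ be a vertex of degree less than $k$ in a graph $H$. Any two $(a,b)$-close colourings of $H-u$ extend to $(a,b)$-close colourings of $H$.
\end{lem}

\begin{proof}
Each of the $k-2$ colours other than $a$ and $b$ occupies the same vertices in both colourings. If one of them is missing from the neighbourhood of $u$, give it to $u$ in both. Otherwise at most one neighbour of $u$ is coloured $a$ or $b$, so each colouring can be extended by giving $u$ a colour from $\{a,b\}$.
\end{proof}

A graph is \emph{$(k-1)$-degenerate} if its vertices can be deleted one at a time so that each has degree less than $k$ when it is deleted.

\begin{lem}[\cite{LVM}]\label{lem:degenerate}
If $H$ is $(k-1)$-degenerate, then $C^k_H$ is a Kempe class.
\end{lem}

\begin{proof}
We use induction, the graph with no vertices being trivial. Let $u$ be the first vertex deleted, so that $C^k_{H-u}$ is a Kempe class. Each colouring of $H-u$ extends to $H$, and its extensions are Kempe equivalent since they differ only on $u$. By Lemma~\ref{lem:extend}, two colourings of $H-u$ that differ by a Kempe change have Kempe equivalent extensions. Hence $C^k_H$ is a Kempe class.
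\end{proof}

In the rest of this section and in the next, $G$ is a connected non-complete $k$-regular graph. For a pair $p$ of non-adjacent vertices, let $C(p)$ be the set of colourings of $G$ in which the two vertices of $p$ have the same colour. The next lemma is a slight extension of a lemma of~\cite{FJP} on 3-connected graphs.

\begin{lem}\label{lem:onepair}
Let $p$ be a pair of non-adjacent vertices with a common neighbour $u$, and let $K$ be the component of $G-p$ that contains $u$. If more than $k$ edges join $p$ to $K$, then $C(p)$ is a Kempe class. In particular, this holds if $G-p$ is connected.
\end{lem}

\begin{proof}
Form a simple graph $H$ from $G$ by identifying the vertices of $p$ into one vertex $w$. The colourings of $H$ correspond to the members of $C(p)$, and $(a,b)$-close colourings correspond to $(a,b)$-close colourings. By Lemma~\ref{lem:degenerate}, it is therefore enough to show that $H$ is $(k-1)$-degenerate.

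Delete the vertices of $K$ in breadth-first order from $u$, and then those of the connected graph $H-K$ in breadth-first order from $w$. The vertex $u$ has degree $k-1$ in $H$. The vertex $w$ has fewer than $k$ neighbours outside $K$, since just $2k$ edges of $G$ meet $p$. Every other vertex has degree at most $k$ in $H$ and loses a neighbour before it is deleted.
\end{proof}

Let $P(v)$ be the set of pairs of non-adjacent neighbours of a vertex $v$ (the \emph{eligible} pairs of~\cite{BBFJ}). It is not empty, as $G$ is connected and not $K_{k+1}$. A colouring uses at most $k-1$ colours on the $k$ neighbours of $v$, so
\begin{equation}\label{eq:cover}
C^k_G=\bigcup_{p\in P(v)} C(p).
\end{equation}

\begin{lem}\label{lem:twopairs}
Let $p$ and $q$ be distinct members of $P(v)$. If $G-(p\cup q)$ is connected, then some colouring in $C(p)$ is Kempe equivalent to some colouring in $C(q)$.
\end{lem}

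\begin{proof}
Let $\alpha$ give colour 1 to $p$ and colour 2 to $q\setminus p$, and let $\beta$ give colour 2 to $q$ and colour 1 to $p\setminus q$. These are $(1,2)$-close colourings of the subgraph induced by $p\cup q$. Add the other vertices one at a time, in non-increasing order of their distance from $v$ in $G-(p\cup q)$. Each vertex other than $v$ is added before one of its neighbours, so Lemma~\ref{lem:extend} extends $\alpha$ and $\beta$ to $(1,2)$-close colourings of $G-v$.

At least three neighbours of $v$ lie in $p\cup q$, so one of the $k-2$ colours $3,\dots,k$ is missing from the neighbourhood of $v$ in both colourings. Giving this colour to $v$, we obtain a member of $C(p)$ and a member of $C(q)$ that are $(1,2)$-close.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first choose a vertex $v$ and a vertex cut $S$ in its neighbourhood, with $|S|\geq 2$. The theorem then follows from Propositions~\ref{prop:two} and~\ref{prop:three}, which deal with $|S|=2$ and $|S|\geq 3$ respectively.

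\subsection{The choice of a vertex}

Consider the non-empty sets $A$ of vertices such that $G[A]$ is connected and some vertex outside $A$ has no neighbour in $A$. As $G$ is not complete, there is such a set of size one. Choose $A$ to be maximal. Let $S$ be the set of vertices outside $A$ that have a neighbour in $A$, and let $B=V(G)\setminus(A\cup S)$. Then $B$ is non-empty by the choice of $A$, and $S$ is non-empty because $G$ is connected. Fix a vertex $v\in B$, and note that all its neighbours lie in $S\cup B$.

\begin{lem}\label{lem:structure}
The sets $S$ and $B$ have the following properties.
\begin{enumerate}[\normalfont (i)]
\item Every vertex of $S$ is adjacent to every vertex of $B$.
\item If $T\subseteq S\cup B$ and $S\not\subseteq T$, then $G-T$ is connected.
\item $|S|+|B|\geq k+1$, and each vertex of $S$ has at most $|S|-1$ neighbours outside $B$. In particular, $|S|\geq 2$.
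\end{enumerate}
\end{lem}

\begin{proof}
If $s\in S$ had a non-neighbour in $B$, then $A\cup\{s\}$ would contradict the maximality of $A$. This proves (i). For (ii), observe that $G[A]$ is connected, each vertex of $S\setminus T$ has a neighbour in $A$, and each vertex of $B\setminus T$ has a neighbour in $S\setminus T$. Finally, $S\cup B$ contains $v$ and its $k$ neighbours. So, by~(i), each vertex of $S$ has $k-|B|\leq |S|-1$ neighbours outside $B$, at least one of which is in $A$.
\end{proof}

\subsection{Cuts of size 2}

\begin{prop}\label{prop:two}
If $|S|=2$, then $C^k_G$ is a Kempe class.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:structure}(iii), each vertex of $S$ has just one neighbour outside $B$, and this neighbour is in $A$. So the two vertices of $S$ are non-adjacent, and $|B|=k-1$. Each vertex of $B$ must then be adjacent to all $k$ other vertices of $S\cup B$. Hence $S$ is the only member of $P(v)$, and $C^k_G=C(S)$ by~\eqref{eq:cover}. Since $2k-2>k$ edges join $S$ to the component $G[B]$ of $G-S$, Lemma~\ref{lem:onepair} completes the proof.
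\end{proof}

\subsection{Cuts of size at least 3}

\begin{prop}\label{prop:three}
If $|S|\geq 3$, then $C^k_G$ is a Kempe class.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:structure}(ii) and~\ref{lem:onepair}, $C(p)$ is a Kempe class, and in particular is non-empty, for every $p\in P(v)$. In view of~\eqref{eq:cover}, it remains to show that $C(p)\cup C(q)$ is a Kempe class for all distinct $p,q\in P(v)$.

\medskip
\noindent{\bf Case 1:} \emph{$S\not\subseteq p\cup q$.}

\smallskip
\noindent Then $G-(p\cup q)$ is connected by Lemma~\ref{lem:structure}(ii), and Lemma~\ref{lem:twopairs} applies.

\medskip
Suppose from now on that $S\subseteq p\cup q$. As $|S|\geq 3$, both pairs meet $S$, and so both lie within $S$ by Lemma~\ref{lem:structure}(i). Thus $S=p\cup q$. Note that once the two vertices of $p$ have the same colour, any uncoloured vertices of $B$ can be coloured greedily, since each of them is adjacent to both vertices of $p$.

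\medskip
\noindent{\bf Case 2:} \emph{$S=p\cup q$ and $|S|=4$.}

\smallskip
\noindent If a vertex of $p$ and a vertex of $q$ are non-adjacent, then they form a pair $r\in P(v)$, and we apply Case~1 to $p,r$ and to $r,q$. Otherwise each vertex of $q$ has two neighbours in $p$ and so, by Lemma~\ref{lem:structure}(iii), just one in $A$. Take a colouring in $C(p)$ and restrict it to $A\cup p$. At most three colours now appear on the neighbours of the two vertices of $q$, so we can give both vertices the same fourth colour. Colouring $B$ greedily, we obtain a member of $C(p)\cap C(q)$.

\medskip
\noindent{\bf Case 3:} \emph{$S=p\cup q$ and $|S|=3$.}

\smallskip
\noindent Write $p=\{x,y\}$ and $q=\{x,z\}$. Let $t$ be a neighbour of $x$ in $A$, and let $r=\{t,v\}$, a pair of non-adjacent vertices with common neighbour $x$. By Lemma~\ref{lem:structure}(iii), $|B|\geq k-2\geq 2$, so $(S\cup B)\setminus\{v\}$ lies in a single component of $G-r$. This component is joined to $r$ by the edge $tx$ and by the $k$ edges at $v$. Hence $C(r)$ is a Kempe class by Lemma~\ref{lem:onepair}.

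Take a colouring in $C(p)$ and restrict it to $A\cup p$. Give $v$ the colour of $t$. This is allowed because the only coloured neighbours of $v$ are $x$ and $y$, whose common colour differs from that of $t$. Next colour $z$, which is possible because it still has an uncoloured neighbour in $B$. Colouring the rest of $B$ greedily, we obtain a member of $C(p)\cap C(r)$. By symmetry $C(r)$ also meets $C(q)$, and so $C(p)\cup C(q)$ is a Kempe class.
\end{proof}

\section{Final Remarks}\label{sec:final}

As in~\cite{BBFJ}, the theorem extends to graphs that need not be regular.

\begin{corollary}\label{cor:degree}
Let $k\geq 4$, and let $G$ be a graph of maximum degree at most $k$ with no component isomorphic to $K_{k+1}$. Then $C^k_G$ is a Kempe class.
\end{corollary}

\begin{proof}
Components can be recoloured independently, so assume that $G$ is connected. If $G$ is $k$-regular, apply Theorem~\ref{thm:main}. Otherwise a breadth-first order from a vertex of degree less than $k$ shows that $G$ is $(k-1)$-degenerate, and Lemma~\ref{lem:degenerate} applies.
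\end{proof}

Our Kempe classes are non-empty, and at no point did we assume that $G$ has a $k$-colouring. So the argument also proves Brooks' Theorem for $k\geq 4$.

Only one step fails when $k=3$: the inequality $|B|\geq 2$ in Case~3 of Proposition~\ref{prop:three}. (Case~2 does not arise, since $|S|\leq k$.) The triangular prism does have $|S|=3$ and $|B|=1$. Our argument does not recover the theorem of~\cite{FJP} that the prism is the only cubic counterexample.

\end{document}
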